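\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CM}{\mathcal M}
\newcommand{\CB}{\mathcal B}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\SL}{\mathrm{SL}}
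\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Mid-dimensional equivariant branes for all simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite group actions on compact Riemann surfaces which fix a mid-dimensional $(B,B,B)$-brane in the moduli space of flat $G$-connections are classified for every complex simple group $G$. The branes themselves are then put in bijection with topological data. This extends a theorem of Heller and Schaposnik for $\SL(2,\C)$.
\end{abstract}

\maketitle

\section{Introduction - branes of half the dimension}

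Let $\Sigma$ be a compact connected Riemann surface of genus $g\geq2$, and let $G$ be a connected complex Lie group with simple Lie algebra $\g$ and centre $Z$. A flat $G$-connection on $\Sigma$ is {\em good} if its holonomy lies in no proper parabolic subgroup and has centralizer $Z$. For $\SL(N,\C)$ this means irreducible. The moduli space $\CM_G$ of good flat connections, on bundles of all topological types, is a complex manifold of dimension $(2g-2)\dim\g$. Its identification with a space of Higgs bundles makes it hyper-K\"ahler \cite{Hi,Si}.

A finite group $\Gamma\subset\Aut(\Sigma)$ acts on $\CM_G$ and preserves the three complex structures. Each connected component of its fixed locus therefore supports a $(B,B,B)$-brane in the sense of \cite{KW}. We call these components {\em $\Gamma$-branes}, and we call them {\em mid-dimensional} when they have dimension $(g-1)\dim\g$.

Heller and Schaposnik \cite[Theorem 11]{HS} proved that if the $\Gamma$-equivariant flat $\SL(2,\C)$-connections have a mid-dimensional component, then either $\Gamma=\Z_2$ acts freely, or $\Gamma=\Z_2\times\Z_2$ acts on a hyperelliptic surface of genus $3$. For general $G$, the fixed loci have since been described through twisted equivariant and parabolic Higgs bundles \cite{GW,BBG}; see \cite{AG} for earlier work in rank two. Vector bundles of any rank fixed by an involution are studied in \cite{Ze}, and the fixed loci for $\SL(2,\C)$ in genus $2$ are computed in \cite{AP}. We know of no classification of the mid-dimensional components beyond rank two. In Sections \ref{sec-inv} and \ref{sec-low} we give one for every $G$.

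\smallbreak
\noindent{\bf Theorems \ref{thm-inv} and \ref{thm-low}}: {\it A finite group $\Gamma\subset\Aut(\Sigma)$ has a mid-dimensional brane in $\CM_G$ if and only if one of the following holds:
\begin{itemize}
\item[(I)] $\Gamma=\Z_2$ has $n\geq0$ fixed points, and there are $y_1,\dots,y_n\in G$ with
\[y_1^2=\dots=y_n^2\in Z,\qquad \tr\Ad y_1+\dots+\tr\Ad y_n=0;\]
\item[(II)] $\g=\fsl_2$, $g=3$, $\Gamma=\Z_2\times\Z_2$ and $\Sigma/\Gamma=\CP^1$;
\item[(III)] $\g=\fsl_3$, $g=2$ and $\Gamma=\Z_3$;
\item[(IV)] $\g=\fsp_4$, $g=2$ and $\Gamma=\Z_2\times\Z_2$.
\end{itemize}
A group of order at least $3$ has a brane of more than half the dimension if and only if $\g=\fsl_2$, $g=2$ and $\Gamma=\Z_2\times\Z_2$.}
\smallbreak

For simply connected $G$ these theorems also enumerate the branes, and Corollary \ref{table} solves condition (I). For instance, every involution has exactly one mid-dimensional brane for $\SL(N,\C)$ with $N$ odd, whereas for even $N\geq4$ there is one precisely when $16$ divides $n$. Case (II) includes plane quartics. These do not appear in \cite{HS}, where the action is required to lift to the vector bundle (see Remark \ref{compare}).

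In Section \ref{sec-types} we attach to each brane a topological {\em type}, which determines its dimension. In Section \ref{sec-large} we find the types giving at least half the dimension, which we call {\em large}. The main difficulty is to show that these types occur, and occur only once. When $\Sigma/\Gamma=\CP^1$ this is an instance of the Deligne--Simpson problem for $G$, and it is settled in Section \ref{sec-exist}.

\smallbreak
\noindent{\bf Theorem \ref{thm-exist}}: {\it Every large type is the type of exactly one $\Gamma$-brane.}
\smallbreak

The proof follows the strategy by which Beilinson and Drinfeld showed that the stack of $G$-bundles is ``very good'' \cite[\S2.10]{BD}, adapted to equivariant bundles in \cite{BKV}. This property can fail when the quotient surface has genus $0$ or $1$; for vector bundles, sufficient conditions and the link with the Deligne--Simpson problem are due to Soibelman \cite{So}. What we add are estimates showing that largeness suffices for every $G$.

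Sections \ref{sec-large} and \ref{sec-exist} also allow $\Gamma$ to act through outer automorphisms of $G$ and tensoring by $Z$-bundles, which adds one entry to the list (II)--(IV). In Section \ref{sec-remarks} we treat reductive groups. We also show there that, for $\SL(N,\C)$ and $g\geq3$, a finite group of hyper-K\"ahler automorphisms with a mid-dimensional fixed component has order $2$ unless $(N,g)=(2,3)$.

\section{Equivariant flat connections and their types}\label{sec-types}

We write $d$, $r$ and $h$ for the dimension, rank and Coxeter number of $\g$, so that $d=r(h+1)$. The classification of finite order automorphisms of $\g$ \cite[Chapter X]{He} and standard facts on adjoint orbits \cite{CM} are used freely.

\subsection{Finite group actions on the moduli space}
The finite group
\[\CS=H^1(\Sigma,Z)\rtimes(\Aut(\Sigma)\times\Out(G))\]
acts on $\CM_G$, with $s=(\alpha,\psi,a)$ sending a flat bundle $E$ to $s\cdot E=\alpha\otimes a(\psi_*E)$; see \cite{BBG}. This action preserves Hitchin's equations and the hyper-K\"ahler structure. For any subgroup $\Gamma\subset\CS$, the components of $\CM_G^\Gamma$ are thus hyper-K\"ahler submanifolds (cf.\ \cite[Theorem 8]{HS}), which we again call $\Gamma$-branes.

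The Lie algebra bundle $\ad(s\cdot E)$ is canonically $\psi_*\ad E$. Hence an isomorphism $s\cdot E\to E$ induces an automorphism of $\ad E$ covering $\psi$, which we say has {\em class} $s$.

\begin{definition}
A $\Gamma$-bundle is a principal $G$-bundle $E$ with an action of $\Gamma$ on $\ad E$ in which each $s\in\Gamma$ acts by an automorphism of class $s$. It is flat, or holomorphic, if it carries an invariant flat connection, or an invariant holomorphic structure. Its type is its isomorphism class as a $C^\infty$ $\Gamma$-bundle.
\end{definition}

Here connections on $E$ are identified with connections on the Lie algebra bundle $\ad E$. A good connection has only central automorphisms, so it is preserved by at most one automorphism of each class. The points of $\CM_G^\Gamma$ are therefore the isomorphism classes of good flat $\Gamma$-bundles. Invariant connections exist by averaging, also in families, and parallel transport shows that the type is constant in connected families. In particular each brane has a type.

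{\em Until Section \ref{sec-kernel}, the group $\Gamma\subset\CS$ is nontrivial and acts faithfully on $\Sigma$.}

\subsection{The dimension of a brane}
Let $\gamma$ be the genus of $\Sigma/\Gamma$, and let $n$ be the number of branch points in $\Sigma/\Gamma$. Choose $q_i\in\Sigma$ over the $i$-th branch point. Its stabilizer has order $m_i$ and is generated by a rotation $s_i$ through $2\pi/m_i$. Set
\begin{equation}\label{RH}
\sigma=\sum_{i=1}^n\frac1{m_i},\qquad \kappa=\frac{2g-2}{|\Gamma|}=2\gamma-2+n-\sigma .
\end{equation}
Since $\sigma\leq n-\sigma$, we have
\begin{equation}\label{sigma}
\sigma\leq\kappa+2-2\gamma,
\end{equation}
with equality only if all $m_i=2$.

For an equivariant holomorphic vector bundle $W$, put
\[\chi(W)=\dim H^0(\Sigma,W)^\Gamma-\dim H^1(\Sigma,W)^\Gamma .\]
Let $x_i$ be the action of $s_i$ on the fibre over $q_i$. Write its eigenvalues as $\exp(2\pi\sqrt{-1}\,b)$ with $0\leq b<1$, and let $b_i(W)$ be the sum of these numbers $b$. The orbifold Riemann--Roch formula is
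\begin{equation}\label{RR}
\chi(W)=\frac{\deg W}{|\Gamma|}+(1-\gamma)\rk W-\sum_ib_i(W).
\end{equation}
Using the same letter for a bundle and its fibre, it follows that $-\chi(W)-\chi(W^*)$ equals
\begin{equation}\label{e}
e(W):=(2\gamma-2+n)\dim W-\sum_i\dim W^{x_i}.
\end{equation}
The number $e(W)$ is additive, and is defined for any vector space on which the $x_i$ act. If all $m_i=2$, then
\begin{equation}\label{e2}
e(W)=\kappa\dim W-\frac12\sum_i\tr(x_i|W),\qquad -\chi(W)=\frac{e(W)}2-\frac{\deg W}{|\Gamma|}.
\end{equation}

Taking $W=\ad E$ attaches to a type its {\em local monodromies} $x_i\in\Aut(\g)$, defined up to conjugacy. We put $f_i=\dim\g^{x_i}$ and $t_i=\tr(x_i|\g)$. The tangent space to a brane is the invariant part of the first cohomology of the local system $\ad E$, and the other cohomology groups vanish. By the holomorphic de Rham complex and Serre duality, the brane has dimension
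\[\chi(\ad E\otimes K_\Sigma)-\chi(\ad E)=e(\g).\]
This is Weil's formula \cite{We}. A type is {\em large} if $e(\g)\geq(g-1)d$. When $|\Gamma|=2$ we have
\begin{equation}\label{dim-inv}
e(\g)=(g-1)d-\frac12\sum_it_i,
\end{equation}
so largeness means $\sum t_i\leq0$.

\subsection{Types and central extensions}
Suppose that $\Gamma\subset\Aut(\Sigma)$. Given a $\Gamma$-bundle $E$, the $G$-equivariant maps $E\to E$ which induce the action on $\ad E$ form a central extension $\widehat\Gamma$ of $\Gamma$ by $Z$. The stabilizer $\widehat\Gamma_i$ of $q_i$ acts on $E_{q_i}$ through a homomorphism $\widehat\Gamma_i\to G$ which is the identity on $Z$. A central extension together with conjugacy classes of such homomorphisms will be called a {\em local datum}. The following is standard (compare \cite{BS}).

\begin{lemma}\label{data}
Every local datum comes from a type. If $G$ is simply connected, then types correspond bijectively to isomorphism classes of local data.
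\end{lemma}

\begin{proof}
Remove from $\Sigma/\Gamma$ small discs around the branch points and around one further point, and call the complement $Y$. Over the preimages of the discs, a bundle with the prescribed $\widehat\Gamma$-action exists and is unique up to isomorphism. Since $\pi_1(Y)$ is free, the $\Gamma$-cover of $Y$ lifts to a $\widehat\Gamma$-cover. Pulling back to this cover and dividing by $\widehat\Gamma$ identifies our bundles over the preimage of $Y$ with $G$-bundles on $Y$. As $G$ is connected, $G$-bundles on $Y$ and on its boundary circles are trivial, so the pieces can be glued. The gluing maps are loops in $G$, and they are unique up to homotopy if $G$ is simply connected.
\end{proof}

\section{Large types}\label{sec-large}

\subsection{Groups of order at least three}
Reeder \cite[Theorem 1]{Re} proved that an automorphism of $\g$ of order $m$ fixes a subalgebra of dimension at least $(d-r)/m$. Thus
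\begin{equation}\label{reeder}
f_i\geq rh/m_i .
\end{equation}

\begin{proposition}\label{list}
If $|\Gamma|\geq3$, then a large type has $\gamma=0$ and appears in the following table.
\[
\begin{array}{c|c|c|c|l|c|c}
&\g&g&\Gamma&(f_1,\dots,f_n)&e(\g)&\dim\CM_G\\\hline
{\rm(a)}&\fsl_2&3&\Z_2\times\Z_2&(1,1,1,1,1,1)&6&12\\
{\rm(b)}&\fsl_3&2&\Z_3&(2,2,2,2)&8&16\\
{\rm(c)}&\fsp_4&2&\Z_2\times\Z_2&(4,4,4,4,4)&10&20\\
{\rm(d)}&\fsl_3&2&\Z_2\times\Z_2&(3,3,3,3,4)&8&16\\
{\rm(e)}&\fsl_2&2&\Z_2\times\Z_2&(1,1,1,1,1)&4&6
\end{array}
\]
In {\rm(d)} four of the $x_i$ are outer, so this row does not occur for $\Gamma\subset\Aut(\Sigma)$.
\end{proposition}

\begin{proof}
By \eqref{e}, largeness means $\sum f_i\leq kd$, where $k$ is the integer
\[k=2\gamma-1+n-g=\sigma-\Big(\frac{|\Gamma|}2-1\Big)\kappa .\]
If $n=0$ then $k<0$, which is impossible. Hence $n>0$, and $k\geq1$ by \eqref{reeder}. If $|\Gamma|=3$, then \eqref{RH} gives $k=1-\gamma$. If $|\Gamma|\geq4$, then \eqref{sigma} gives $k\leq2-2\gamma-(|\Gamma|/2-2)\kappa$. So $\gamma=0$, $n=g+1+k$ and $k\leq2$. Moreover, $k=2$ forces $|\Gamma|=4$ and all $m_i=2$.

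Let $k=1$. Then $\g\neq\fsl_2$, since $d\geq\sum f_i\geq n\geq4$, and so $h\geq3$. By \eqref{reeder},
\[\frac43\geq1+\frac1h\geq\sigma=g-\kappa\geq\frac{g+2}3\geq\frac43 .\]
Equality throughout gives $h=3$, $g=2$, $|\Gamma|=3$ and $f_i=2$, which is (b).

Let $k=2$. The involutions $s_i$ generate $\Gamma$ and have product $1$, so $\Gamma=\Z_2\times\Z_2$. Now \eqref{reeder} gives $(g+3)h\leq4(h+1)$, that is, $(g-1)h\leq4$. If $g\geq3$, then $g=3$ and $\g=\fsl_2$, and we obtain (a). If $g=2$, then $n=5$ and $\g$ is one of $\fsl_2$, $\fsp_4$, $\fsl_3$, $\fsl_4$.

For $\fsl_2$ we have $f_i\in\{1,3\}$ and $\sum f_i\leq6$, which gives (e). For $\fsp_4$ we have $f_i\geq4$ and $\sum f_i\leq20$, which gives (c). In the other two cases $\Out(\g)=\Z_2$, so an even number of the five $x_i$ are outer, and at least one is inner. For $\fsl_3$, outer $x_i$ have $f_i=3$ and inner ones have $f_i\geq4$, so $\sum f_i\leq16$ gives (d). For $\fsl_4$, outer $x_i$ have $f_i\geq6$ and inner ones have $f_i\geq7$, which contradicts $\sum f_i\leq30$.
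\end{proof}

\subsection{Positivity for large types}
We now prove the estimates needed in Section \ref{sec-exist}. The first is a graded form of the fact that an involution of a reductive Lie algebra has trace at least minus the rank.

\begin{lemma}\label{trace}
Let $\fl=\bigoplus_{j\in\Z}\fl_j$ be a reductive Lie algebra, graded by the eigenvalues of $\ad\eta$ for some $\eta\in[\fl,\fl]$. Let $x$ be an automorphism with $x^2=1$ which fixes $\eta$ and every element of a central subspace $\fz$. Put $\epsilon=1$ if $\eta\neq0$, and $\epsilon=0$ otherwise. Then
\[\tr(x|\fl_0\oplus\fl_1)\geq-\rk\fl+2\dim\fz+\epsilon .\]
\end{lemma}

\begin{proof}
The trace on the centre is at least $2\dim\fz$ minus the dimension of the centre. So we may assume that $\fl$ is semisimple. Let $\mathfrak a\subset\fl_0$ be maximal among the toral subalgebras on which $x=-1$, and let $\mathfrak c=\bigoplus\mathfrak c_j$ be its centralizer in $\fl$. Then $\mathfrak c_0=\mathfrak a\oplus\mathfrak m$ with $x=1$ on $\mathfrak m$ \cite{KR}. Since $x$ exchanges opposite $\mathfrak a$-weight spaces in each $\fl_j$,
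\[\tr(x|\fl_0\oplus\fl_1)=\tr(x|\mathfrak c_0\oplus\mathfrak c_1)\geq\dim\mathfrak m-\dim\mathfrak a-\dim\mathfrak c_1 .\]
In a $\Z$-graded reductive Lie algebra, the group of degree $0$ has an open orbit in the part of degree $1$ \cite{Vi}. As $\mathfrak a$ acts trivially on $\mathfrak c_1$, this gives $\dim\mathfrak c_1\leq\dim\mathfrak m$. Finally, $\mathfrak a\oplus\C\eta$ is toral, so $\dim\mathfrak a\leq\rk\fl-\epsilon$.
\end{proof}

For the rest of this section we fix a large type, and let $x_1,\dots,x_n\in\Aut(\g)$ be any representatives of its local monodromies. When $|\Gamma|=2$ we shall use
\begin{equation}\label{two}
\kappa=g-1\geq1,\qquad \sum_it_i\leq0,\qquad n\leq2g+2\leq6\kappa .
\end{equation}
In rows (a), (c) and (e) all $t_i=-r$, and in row (d) we have $\sum(t_i+r)=2$.

\begin{proposition}\label{orbits}
Let $v+\nu$ be the Jordan decomposition of a nonzero element of $\g$, with $v$ semisimple. Grade $\fl=\g^v$ by the neutral element $\eta$ of an $\fsl_2$-triple in $\fl$ through $\nu$, so that $\nu\in\fl_2$, taking $\eta=0$ if $\nu=0$. Let $\fz\ni v$ be a central subspace of $\fl$. If all $x_i$ fix $\eta$ and every element of $\fz$, then
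\[e\big(\g/(\fl_0\oplus\fl_1)\big)>2\dim\fz .\]
\end{proposition}

\begin{proof}
Put $U=\g/(\fl_0\oplus\fl_1)$, $w=\dim U$ and $z=\dim\fz\leq r$. With $\epsilon$ as in Lemma \ref{trace}, we have $2z+\epsilon\geq1$.

The number $w$ is the dimension of the adjoint orbit of $v+\nu$. The smallest nonzero orbits have dimension $2r$ in types $A_r$ and $C_r$, $4r-4$ in type $B_r$, $4r-6$ in type $D_r$ with $r\geq4$, and $6,16,22,34,58$ in types $G_2,F_4,E_6,E_7,E_8$. In types $A_r$ and $C_r$, a nonzero matrix which is not a scalar plus a matrix of rank one has an orbit of dimension at least $4r-4$. Hence $w\geq2r$, and $w\geq3r-2$ outside two cases:
\begin{itemize}
\item[(1)] $v=0$ and $\nu$ lies in the minimal nilpotent orbit;
\item[(2)] $\g=\fsl_{r+1}$ with $r\geq2$, $\nu=0$ and $\fl=\fgl_r$.
\end{itemize}

In row (b), each $\g^{x_i}$ is a Cartan subalgebra containing $v$ and $\eta$, so it lies in $\fl_0$. Thus $U^{x_i}=0$ and $e(U)=2w>2z$. In all other cases $m_i=2$, and \eqref{e2} and Lemma \ref{trace} give
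\begin{equation}\label{basic}
e(U)\geq\kappa w-\frac12\sum_i(t_i+r)+\frac n2(2z+\epsilon).
\end{equation}
This settles rows (a), (c), (d) and (e), where $\kappa w\geq1$ and $n\geq5$.

Let $|\Gamma|=2$. If $n=0$, then $\kappa\geq2$ and $e(U)=\kappa w\geq4r>2z$. As $n$ is even, we may now assume $n\geq2$. Suppose first that $w\geq3r-2$. If $z=0$, then $\epsilon=1$, and \eqref{two} and \eqref{basic} give
\[e(U)\geq\kappa w-\frac n2(r-1)\geq\kappa(w-3r+3)>0 .\]
If $z\geq1$, they give
\[e(U)-2z\geq\kappa w-\frac{nr}2+(n-2)z\geq\kappa w-\frac n2(r-2)-2 .\]
The right side equals $2\kappa+n/2-2>0$ for $r=1$, and is at least $4\kappa-2>0$ for $r\geq2$.

In case (1) we have $z=0$, the grading of $\g$ has degrees $-2,\dots,2$, and $\dim\g_2=1$. The traces of $x_i$ on $\g_j$ and $\g_{-j}$ agree. Lemma \ref{trace}, applied to $\g_0$ with the trivial grading and the central line $\C\eta$, gives $\tr(x_i|\g_0)\geq2-r$. Therefore
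\[\tr(x_i|U)=\tfrac12\big(t_i-\tr(x_i|\g_0)\big)+\tr(x_i|\g_2)\leq\tfrac12(t_i+r),\]
and $e(U)\geq2r\kappa-nr/4\geq r\kappa/2>0$.

In case (2) we have $z=1$. The spectrum of the matrix $v$ is not symmetric about $0$, so the $x_i$, which fix $v$, are inner. They act on $\fgl_r$ by conjugation, with nonnegative trace. Hence $\tr(x_i|U)\leq t_i$ and $e(U)\geq2r\kappa>2$.
\end{proof}

\begin{proposition}\label{subalg}
One has $e(\g/\fh)>0$ in each of the following situations.
\begin{itemize}
\item[(i)] $|\Gamma|\geq3$, and $\fh$ is the Lie algebra of a reductive subgroup, with $\fh\neq\g$, preserved by all $x_i$.
\item[(ii)] $|\Gamma|=2$ and $\fh=\g^\theta$, where $\theta\in\Int(\g)$ has prime order $p$ and $x_i\theta x_i^{-1}=\theta^{-1}$ for all $i$.
\item[(iii)] $|\Gamma|=2$ and $\fh=\g^\theta$, where $\theta\in\Int(\g)$ has odd prime order $p$, commutes with all $x_i$, and has centralizer in $\Int(\g)$ contained in no proper parabolic subgroup.
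\end{itemize}
\end{proposition}

\begin{proof}
Put $W=\g/\fh$ and $w=\dim W$.

(i) If $\g=\fsl_3$ then $w\geq4$, with equality only for $\fh=\fgl_2$. In row (b) we have $e(W)=2w-8+\sum\dim\fh^{x_i}$. This is positive, since every automorphism of $\fgl_2$ fixes a nonzero vector. In the other rows Lemma \ref{trace} gives $\tr(x_i|\fh)\geq-r$, so $e(W)\geq\kappa w-\frac12\sum(t_i+r)>0$.

(ii) If $p$ is odd, then $x_i$ exchanges the eigenspaces of $\theta$ in $W$ in pairs. So its trace on $W$ is zero, and $e(W)=\kappa w>0$. If $p=2$, then $(x_i\theta)^2=1$, and Lemma \ref{trace} gives
\[\tr(x_i|W)=\tfrac12\big(t_i-\tr(x_i\theta|\g)\big)\leq\tfrac12(t_i+r).\]
Choose a maximal torus containing $\theta$. The root spaces on which $\theta\neq1$ generate a nonzero ideal, so the corresponding roots span the dual of the Cartan subalgebra. They come in opposite pairs, so $w\geq2r$. Hence $e(W)\geq2r\kappa-nr/4>0$.

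(iii) We claim that $w\geq3r$. In types $B$, $C$ and $D$, the element $\theta$ has a unique orthogonal or symplectic lift of odd order. Its centralizer therefore preserves a nonzero isotropic eigenspace, so these types are excluded by the hypothesis. For $\fsl_N$, the hypothesis forces the centralizer to permute the eigenspaces of a lift of $\theta$ nontrivially. So there are $p$ of them, of equal dimension, and $w\geq2N^2/3\geq3(N-1)$ as $N\geq3$. In types $G_2,F_4,E_6,E_7,E_8$, proper reductive subalgebras of maximal rank have codimension at least $6,16,32,54,112$. This proves the claim.

Next, $\tr(x_i|\fh)>-r$. Otherwise the proof of Lemma \ref{trace} shows that $x_i$ inverts a maximal torus of the centralizer of $\theta$. That torus contains $\theta$, whereas $x_i$ fixes $\theta\neq\theta^{-1}$. For $n>0$ we conclude that $e(W)>3r\kappa-nr/2\geq0$. For $n=0$ we have $e(W)=\kappa w>0$.
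\end{proof}

\section{Holomorphic bundles and the existence of branes}\label{sec-exist}

Fix a large type, put $\delta=e(\g)/2$, and let $\CB$ be the moduli stack of holomorphic $\Gamma$-bundles of this type. The frames of the Lie algebra bundle $\ad E$ form a $\Gamma$-equivariant $\Aut(\g)$-bundle. For an algebraic subgroup $H\subset\Aut(\g)$, let $\CB_H$ be the stack of objects of $\CB$ together with an invariant holomorphic reduction of this bundle to $H$. We denote a representation of $H$ and its associated equivariant vector bundle by the same letter.

We use the standard deformation theory of equivariant principal bundles on a curve. It applies here because the lift of the frame bundle to a $G$-bundle is a discrete datum which deforms uniquely. The stacks $\CB$ and $\CB_H$ are algebraic, and are countable unions of open substacks of finite type. The map $\CB_H\to\CB$ is representable. Infinitesimal automorphisms, deformations and obstructions in $\CB_H$ lie in $H^j(\Sigma,\fh)^\Gamma$ for $j=0,1,2$. Hence $\CB_H$ is smooth of local dimension $-\chi(\fh)$, and $\CB$ is smooth of dimension $\delta$. The invariant holomorphic structures on a $C^\infty$ $\Gamma$-bundle form a nonempty affine space. So $\CB$ is nonempty and connected, and thus irreducible.

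We first bound the locus of bundles with infinitesimal automorphisms, using the usual stratification by generic adjoint orbit.

\begin{proposition}\label{verygood}
The stack $\CN$ of pairs $(E,\xi)$, with $E\in\CB$ and $0\neq\xi\in H^0(\Sigma,\ad E)^\Gamma$, has dimension less than $\delta$.
\end{proposition}

\begin{proof}
The invariant polynomials of $\xi$ are constant on $\Sigma$. So its semisimple and nilpotent parts $\xi_s$ and $\xi_n$ are invariant holomorphic sections, and $\xi_s$ is everywhere conjugate to one element $v$ of a fixed Cartan subalgebra. Thus $\xi_s$ defines an invariant reduction to the stabilizer $L\subset\Aut(\g)$ of $v$. Only finitely many groups $L$ occur, and $v$ lies in the central subspace $\fz=\fl^L$ of $\fl$.

Outside a finite set, $\xi_n$ lies in the $L$-orbit of one nilpotent element $\nu\in\fl$, and there are finitely many such orbits. Grade $\fl$ by $\eta$ as in Proposition \ref{orbits}, and put $Q=Z_L(\eta)\exp(\fl_{\geq1})$. Then $Q$ contains the stabilizer of $\nu$ in $L$, and $L/Q$ is projective. So $\xi_n$ defines an invariant reduction to $Q$ outside a finite set, and this extends over $\Sigma$. With respect to it, $\xi_n$ is a section of $\fl_{\geq2}$ lying generically in the open orbit $Q\cdot\nu$.

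Consequently $\CN$ is covered by the images of finitely many representable maps from open substacks of products $\fz\times\CN_Q$. Here $\CN_Q$ parametrizes objects of $\CB_Q$ with an invariant section $\xi_n$ of this kind. Deformations in $\CN_Q$ are governed by the invariant hypercohomology of the two-term complex
\[\ad\xi_n\colon\fl_{\geq0}\longrightarrow\fl_{\geq2}.\]
This map is generically surjective, so the second hypercohomology vanishes. Writing $\fl_j$ for the graded bundle $\fl_{\geq j}/\fl_{\geq j+1}$, the local dimension of $\CN_Q$ is therefore $-\chi(\fl_0)-\chi(\fl_1)$.

The bundle $\fl_0$ is self-dual, so $-\chi(\fl_0)=e(\fl_0)/2$. The map $\fl_1^*=\fl_{-1}\to\fl_1$ induced by $\ad\xi_n$ is generically bijective. So $\chi(\fl_1^*)\leq\chi(\fl_1)$, which means $-\chi(\fl_1)\leq e(\fl_1)/2$. The local monodromies $x_i\in Q$ have finite order, so each is conjugate in $Q$ to an element of $Z_L(\eta)$. Proposition \ref{orbits} now bounds the local dimension of $\fz\times\CN_Q$ by
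\[\dim\fz+\tfrac12\big(e(\fl_0)+e(\fl_1)\big)<\tfrac12e(\g)=\delta .\qedhere\]
\end{proof}

\begin{theorem}\label{thm-exist}
Let $\Gamma\subset\CS$ be a nontrivial group acting faithfully on $\Sigma$. Then every large type is the type of exactly one $\Gamma$-brane. Hence the $\Gamma$-branes of at least half the dimension of $\CM_G$ are in bijection with the large types.
\end{theorem}

\begin{proof}
{\em Existence.} We discard proper subgroups by counting dimensions, as is done for representations of Fuchsian groups in \cite{LL}. The reductive subgroups of $\Aut(\g)$ and the normalizers of parabolic subalgebras fall into countably many conjugacy classes. An irreducible complex variety is not a countable union of constructible subsets of smaller dimension. Applying this to a chart of $\CB$, and using Proposition \ref{verygood}, we find $E\in\CB$ such that:
\begin{itemize}
\item[(A)] $H^0(\Sigma,\ad E)^\Gamma=0$;
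\item[(B)] every invariant reduction of $E$ to one of these subgroups $H$ has $-\chi(\fh)\geq\delta$, that is, $\chi(\g/\fh)\geq0$.
\end{itemize}
The Atiyah class of $E$ lies in $H^1(\Sigma,\ad E\otimes K_\Sigma)^\Gamma$, which vanishes by (A) and Serre duality. By averaging, $E$ has an invariant holomorphic connection $\nabla$, and this is flat. We show that $\nabla$ is good.

Let $\Lambda$ be the orbifold fundamental group of $\Sigma/\Gamma$, an extension of $\Gamma$ by $\pi=\pi_1(\Sigma)$. The adjoint holonomy of $\nabla$ extends to a homomorphism $\rho\colon\Lambda\to\Aut(\g)$. We take for $x_i$ the images of the corresponding elliptic elements of $\Lambda$. Every algebraic subgroup containing $\rho(\Lambda)$ gives an invariant flat reduction of $E$.

Suppose that $\rho(\Lambda)$ normalizes a proper parabolic subalgebra $\fp$. The bundle $\g/\fp$ is flat, so it has degree $0$. Write $\fp=\g_{\geq0}$ for the standard grading, in which the simple roots have degree $0$ or $1$, and let $v$ be the grading element. The stabilizer of $v$ is a Levi factor of the normalizer of $\fp$. So each $x_i$ is conjugate in that normalizer to an element fixing $v$. If all $m_i=2$, then \eqref{e2} and Proposition \ref{orbits}, with $\nu=0$ and $\fz=\C v$, give
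\[-\chi(\g/\fp)=\tfrac12e(\g/\fp)=\tfrac14e(\g/\g_0)>0 .\]
In row (b), the $x_i$ have no fixed vectors in $\g/\fp$, and \eqref{RR} gives $-\chi(\g/\fp)\geq(\frac43-1)\dim(\g/\fp)>0$. Both cases contradict (B).

By the Borel--Tits theorem, a subgroup of $\Aut(\g)$ with nontrivial unipotent radical normalizes a proper parabolic subalgebra. So the Zariski closure of $\rho(\Lambda)$ is reductive, and hence so is that of $\rho(\pi)$. For any reductive $H\supset\rho(\Lambda)$, the bundle $\g/\fh$ is self-dual, and (B) becomes
\begin{equation}\label{forbid}
e(\g/\fh)\leq0 .
\end{equation}
If $|\Gamma|\geq3$, then Proposition \ref{subalg}(i) shows that the holonomy is Zariski dense, and $\nabla$ is good.

Let $\Gamma=\{1,\tau\}$, and let $A$ be the centralizer of $\rho(\pi)$ in $\Int(\g)$. This is a reductive group on which $\tau$ acts, and each $x_i$ acts on it as $\tau$. Suppose that $A$ is infinite. By (A), $\tau$ acts as $-1$ on its Lie algebra. So the identity component of $A$ is a torus inverted by $\tau$, and we choose an element $\theta$ of prime order in it.

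Suppose instead that $A$ is finite. Then $\rho(\pi)$ lies in no proper parabolic subgroup, for its reductive closure would lie in a Levi factor and centralize a torus. If $A\neq1$, then either $\tau$ acts trivially on $A$, or it inverts a nontrivial element $a^{-1}\tau(a)$. Taking a power, we again find $\theta\in A$ of prime order with $\tau(\theta)=\theta^{\pm1}$.

In either case, the normalizer of $\langle\theta\rangle$ is a reductive group containing $\rho(\Lambda)$, with Lie algebra $\g^\theta$. Then \eqref{forbid} contradicts part (ii) or (iii) of Proposition \ref{subalg}. Therefore $A=1$, and $\nabla$ is good.

{\em Uniqueness.} Let $\mathcal L$ be the stack of objects of $\CB$ with an invariant holomorphic connection. Its good locus is the complement of a closed analytic substack. It is smooth of pure dimension $2\delta$, and maps onto the union of the branes of our type.

Let $\CB^j\subset\CB$ be the locus where $\dim H^0(\Sigma,\ad E)^\Gamma=j$. The nonempty fibres of $\mathcal L$ over $\CB^j$ are affine spaces over $H^0(\Sigma,\ad E\otimes K_\Sigma)^\Gamma$, of dimension $\delta+j$. For $j>0$, the preimage of $\CB^j$ thus has dimension at most
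\[\dim\CB^j+j+\delta\leq\dim\CN+\delta<2\delta .\]
So every component of the good locus meets the preimage of the open substack $\CB^0$. This preimage is an affine bundle over $\CB^0$, hence smooth and connected. It remains connected after removing a proper closed analytic substack. So the good locus is connected.
\end{proof}

\section{Equivariant branes and involutions}\label{sec-inv}

In this section and the next, $\Gamma\subset\Aut(\Sigma)$.

\begin{theorem}\label{thm-inv}
Let $\Gamma=\Z_2$ act with $n\geq0$ fixed points. There is a mid-dimensional $\Gamma$-brane if and only if there are $c\in Z$ and $y_1,\dots,y_n\in G$ with
\[y_i^2=c\ \text{ for all }i,\qquad\sum_i\tr\Ad y_i=0 .\]
If $G$ is simply connected, these branes are in bijection with such tuples $(c;y_1,\dots,y_n)$, up to conjugating each $y_i$ separately and up to $(c;y_i)\mapsto(a^2c;ay_i)$ for $a\in Z$. The same statements hold for branes of more than half the dimension, with $\sum\tr\Ad y_i<0$.
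\end{theorem}

\begin{proof}
A local datum together with a lift $\hat\tau\in\widehat\Gamma$ of the involution amounts to $c=\hat\tau^2$ and the conjugacy classes of the images $y_i$ of $\hat\tau$. Any other lift is $a\hat\tau$ with $a\in Z$. The theorem follows from Lemma \ref{data}, equation \eqref{dim-inv} and Theorem \ref{thm-exist}.
\end{proof}

\begin{corollary}\label{table}
Let $G$ be simply connected. An involution with $n$ fixed points has a mid-dimensional brane exactly under the following condition.
\[
\begin{array}{l|l}
G&\text{condition}\\\hline
\SL(N,\C),\ N\text{ odd}&\text{none, and the brane is unique}\\
\SL(N,\C),\ N\geq4\text{ even}&16\mid n\\
\Sp(2r,\C),\ r\geq1&n=0\\
\Spin(N,\C),\ N\geq7&\sum_{i=1}^n(N-4k_i)^2=nN\text{ for some integers}\\
&0\leq k_i\leq N/2\text{ of equal parity}\\
G_2,\ E_6&8\mid n\\
F_4&n=6a+14b\text{ for some integers }a,b\geq0\\
E_7&32\mid n\\
E_8&4\mid n
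\end{array}
\]
\end{corollary}

\begin{proof}
For $\SL(N,\C)$, divide the $y_i$ by a fixed square root of the scalar $c$. This gives matrices with square $1$ and equal determinants. Their traces $u_i$ are congruent to $N$ modulo $2$ and to each other modulo $4$, and the condition is $\sum u_i^2=n$. If $N$ is odd, we may normalize $c=1$ in a unique way. The condition then forces $u_i=\pm1$, with the sign fixed by $\det y_i=1$. If $N$ is even and $n>0$, it forces $4\mid u_i$, so $16\mid n$. Conversely, for even $N\geq4$ take $n/16$ of the $u_i$ equal to $4$ and the rest equal to $0$.

For $\Sp(2r,\C)$, the adjoint trace of $y$ is $((\tr y)^2+2r)/2>0$ if $y^2=1$, and $-r$ if $y^2=-1$.

For $\Spin(N,\C)$, a lift $y$ of an orthogonal involution with $2k$ eigenvalues $-1$ has $y^2=(-1)^k$ and adjoint trace $((N-4k)^2-N)/2$. For the remaining values of $c$, the image of $y$ has square $-1$ and the adjoint trace is $N/2>0$.

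The possible adjoint traces are $\{14,-2\}$ for $G_2$, $\{52,20,-4\}$ for $F_4$, $\{78,14,-2\}$ for $E_6$ and $\{248,24,-8\}$ for $E_8$. For $E_7$ they are $\{133,5\}$ if $c=1$, and $\{25,-7\}$ otherwise. The stated conditions say that $n$ numbers from one of these sets can sum to zero.
\end{proof}

\section{Surfaces of genus $2$ and $3$}\label{sec-low}

An abelian cover cannot have exactly one branch point. By \eqref{RH}, every action of $\Z_3$ or $\Z_2\times\Z_2$ in genus $2$ thus has quotient $\CP^1$, with $n=4$ or $n=5$ respectively.

If $\Z_2\times\Z_2$ acts with quotient $\CP^1$, then the numbers of branch points belonging to its three involutions have equal parity, and at most one of them is zero. So the involutions have $(6,2,2)$ fixed points in genus $2$, and either $(8,4,0)$ or $(4,4,4)$ in genus $3$. The first two are actions on hyperelliptic surfaces. The last is realized by changing the signs of the coordinates on a smooth Ciani quartic
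\[X^4+Y^4+T^4+aX^2Y^2+bY^2T^2+cT^2X^2=0 .\]

\begin{theorem}\label{thm-low}
Let $\Gamma\subset\Aut(\Sigma)$ have order at least $3$. There is a mid-dimensional $\Gamma$-brane if and only if one of the following holds:
\begin{itemize}
\item[(II)] $\g=\fsl_2$, $g=3$, $\Gamma=\Z_2\times\Z_2$ and $\Sigma/\Gamma=\CP^1$;
\item[(III)] $\g=\fsl_3$, $g=2$ and $\Gamma=\Z_3$;
\item[(IV)] $\g=\fsp_4$, $g=2$ and $\Gamma=\Z_2\times\Z_2$.
\end{itemize}
There is a brane of larger dimension if and only if $\g=\fsl_2$, $g=2$ and $\Gamma=\Z_2\times\Z_2$, and its dimension is then $4$. For simply connected $G$ the brane is unique in each case, except for the actions in {\rm(II)} with $(8,4,0)$ fixed points, which have exactly two.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{list}. A type for the universal cover of $G$ induces one for $G$ with the same local monodromies. By Theorem \ref{thm-exist} and Lemma \ref{data}, it remains to count the local data in rows (a), (b), (c) and (e) for simply connected $G$.

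In row (b), a lift of a generator of $\Gamma$ acts at each fixed point by a matrix with eigenvalues $\lambda,\lambda\omega,\lambda\omega^2$, where $\omega$ is a primitive cube root of unity. The determinant gives $\lambda^3=1$, so the matrix is conjugate to $\diag(1,\omega,\omega^2)$. Hence the extension splits, and there is exactly one local datum.

In the other rows $G$ is $\SL(2,\C)$ or $\Sp(4,\C)$, and $Z=\{\pm1\}$. The lifts to $G$ of the required local monodromies are the elements with square $-1$, and they form one conjugacy class. So a local datum is a central extension in which every involution with a fixed point lifts to an element of order $4$. Central extensions of $\Z_2\times\Z_2$ by $\{\pm1\}$ are classified by the squares of the lifts of the three involutions, which may be chosen freely. This leaves two choices if one involution acts freely, and one choice otherwise.
\end{proof}

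\begin{remark}\label{compare}
\rm In \cite[Definition 1]{HS}, equivariance includes a lift of the action of $\Gamma$ to the flat vector bundle. For $\Gamma=\Z_2\times\Z_2$ and $G=\SL(2,\C)$, such a lift exists exactly when $\widehat\Gamma$ is abelian. The two branes for $(8,4,0)$ have $\widehat\Gamma=\Z_4\times\Z_2$ and $\widehat\Gamma=Q_8$, and the brane for $(4,4,4)$ has $\widehat\Gamma=Q_8$. Keeping only the first, and using Corollary \ref{table} for $\Sp(2,\C)$, one recovers the list in \cite[Theorem 11]{HS}.
\end{remark}

\begin{remark}
\rm Row (d) occurs once outer automorphisms are allowed. Let $\Z_2\times\Z_2$ act in genus $2$, generated by the hyperelliptic involution $\psi$ and another involution $\tau$. Let $\psi$ act on $\SL(3,\C)$ by inverse transpose, and $\tau$ by conjugation with $\diag(1,1,-1)$. The trivial bundle is then a $\Gamma$-bundle of type (d), and Theorem \ref{thm-exist} gives a mid-dimensional brane. So all five rows of Proposition \ref{list} are realized.
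\end{remark}

\section{Some remarks on reductive groups and further symmetries}\label{sec-remarks}

\subsection{Reductive groups}
Good connections and $\Gamma$-branes are defined in the same way for a connected reductive group, and mid-dimensional again means of half the dimension of the moduli space.

\begin{corollary}
A group $\Gamma\subset\Aut(\Sigma)$ has a mid-dimensional brane for some nontrivial connected reductive group if and only if it has order $2$, or acts as in {\rm(II)}, {\rm(III)} or {\rm(IV)}, or is $\Z_3$ acting freely in genus $4$. For $\GL(N,\C)$ with $N\geq2$, there is such a brane if and only if $N$ is odd and $\Gamma=\Z_2$ has exactly two fixed points.
\end{corollary}

\begin{proof}
Split $\ad E$ into its centre and its simple ideals. The dimension of a brane minus half that of the moduli space is a sum of contributions: $2\gamma-g$ from each central line, and $e(\g')-(g-1)\dim\g'$ from each simple ideal $\g'$.

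Let $|\Gamma|\geq3$ and suppose that $2\gamma\geq g$. Since $g-1\geq|\Gamma|(\gamma-1)$, either $\Gamma=\Z_3$ acts freely with $(g,\gamma)=(4,2)$, or $(g,\gamma)=(2,1)$. In the second case \eqref{RH} gives $n=1$ and $|\Gamma|\leq4$, which is impossible as $\Gamma$ is then abelian. A mid-dimensional brane needs a nonnegative contribution, so this and Proposition \ref{list} prove that the first list is complete. Its entries are realized by $\SL(3,\C)$, by Theorem \ref{thm-low}, and by $\C^*$.

For $\GL(N,\C)$ and $|\Gamma|\geq3$, the centre contributes at most $0$. If $\fsl_N$ contributes a nonnegative amount, then this is at most $1$, while $\gamma=0$ and the centre contributes $-g$. So the sum is always negative. For $|\Gamma|=2$ we have $t_i=u_i^2-1$ with $u_i\equiv N$ modulo $2$, and $2\gamma-g=1-n/2$. The sum is then $1-\frac12\sum u_i^2$, which can vanish only if $N$ is odd and $n=2$. In that case it vanishes on the component containing the $\SL(N,\C)$-brane of Corollary \ref{table}.
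\end{proof}

\subsection{Symmetries acting trivially on the surface}\label{sec-kernel}
Outside the orthogonal series, the assumption that $\Gamma$ acts faithfully on $\Sigma$ is automatic.

\begin{proposition}\label{kernel}
Suppose that $\g$ is not isomorphic to $\fso_N$ with $N=5$ or $N\geq7$. Then every subgroup $\Gamma\subset\CS$ with a mid-dimensional brane acts faithfully on $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that the kernel $\Gamma_0$ of $\Gamma\to\Aut(\Sigma)$ is nontrivial, and take a point $E$ of the brane. The identity of $\ad E$ has only the trivial class. So $\Gamma_0$ acts faithfully on a fibre $\g$, commuting with the holonomy. Put $\fh=\g^{\Gamma_0}$. The dimension $(g-1)d$ of the brane equals $e(\fh)$, computed for $\Gamma/\Gamma_0$. This is at most $(2g-2)\dim\fh$. Hence $\dim\fh\geq d/2$, with equality if $\Gamma=\Gamma_0$.

Applying Reeder's inequality to each cycle of simple ideals of $\fh$ gives $\dim\fh^{x_i}\geq(\dim\fh-\rk\fh)/m_i$. So $e(\fh)\leq\kappa\dim\fh+\sigma\rk\fh$. If $\Gamma\neq\Gamma_0$, then $\kappa\leq g-1$, and \eqref{sigma} gives
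\begin{equation}\label{codim}
d-\dim\fh\leq\frac{g+1}{g-1}\rk\fh\leq3\rk\fh .
\end{equation}

Choose $\theta\in\Gamma_0$ of prime order $p$, so that $\dim\g^\theta\geq d/2$. If $\theta=\Ad y$ is inner, then goodness implies that the holonomy conjugates $y$ to $cy$ for some $c\in Z$ of order $p$. For $\fsl_N$ this gives $p$ eigenspaces of equal dimension, so $\dim\g^\theta\leq N^2/2-1<d/2$, which is excluded. In types $C_r$, $E_6$ and $E_7$ it gives $p=2,3,2$ respectively, and $y$ has trace zero in the representation of dimension $2r,27,56$. The classification of inner and outer automorphisms now leaves the following pairs $(\g,\g^\theta)$, with $N\geq4$ and $r\geq4$ even:
\[(\fsl_N,\fsp_N),\qquad(\fsp_{2r},\fsp_r\oplus\fsp_r),\qquad(\mathfrak e_6,\mathfrak f_4),\qquad(\mathfrak e_7,\mathfrak e_6\oplus\C).\]

If $\Gamma=\Gamma_0$, then $d$ is even, which excludes the first and last pairs. For the other two, $\fh$ would have codimension $r/2$ or $13$ in $\g^\theta$. But their proper subalgebras have codimension at least $r-1$ and $15$.

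If $\Gamma\neq\Gamma_0$, note that the four subalgebras have codimension $(N+1)(N-2)/2$, $r^2$, $26$, $54$ in $\g$, and rank $N/2$, $r$, $4$, $7$. So \eqref{codim} forces $\g=\fsl_4$ and $g=2$. The brane would then have dimension $15$, which is impossible for a hyper-K\"ahler manifold.
\end{proof}

For $G=\SL(N,\C)$ and $g\geq3$, Baraglia \cite[Theorems 1.1 and 1.4]{Ba} showed that every automorphism of the moduli space of semistable Higgs bundles which preserves the hyper-K\"ahler structure on the smooth locus comes from $\CS$. Applying Propositions \ref{kernel} and \ref{list} to the preimage in $\CS$ of a group of such automorphisms gives the following.

\begin{corollary}
Let $g\geq3$, and let a finite group of hyper-K\"ahler automorphisms of the moduli space of $\SL(N,\C)$-Higgs bundles have a mid-dimensional fixed component in the stable locus. Then the group has order $2$, or $(N,g)=(2,3)$ and the group is $\Z_2\times\Z_2$.
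\end{corollary}

Some restriction on $\g$ is needed in Proposition \ref{kernel}. For example, triality fixes a mid-dimensional component of $\CM_{\Spin(8,\C)}$ formed by $G_2$-connections. For orthogonal groups, we have not enumerated the branes of those subgroups of $\CS$ which do not act faithfully on $\Sigma$. Nor do our methods address mid-dimensional hyper-K\"ahler submanifolds which are not fixed loci.

\end{document}
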